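\documentclass{amsart}
\usepackage[T1]{fontenc}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\epsilon}
\newcommand{\id}{\mathrm{id}}
\newtheorem{lem}{Lemma}
\newtheorem{pro}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\begin{document}
\title{On braid equations for braided quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A short proof is given of \DJ ur\dj evi\'c's theorem that the two flip-over
operators of a braided quantum group satisfy all braid equations, pure and
mixed. The equations are obtained from the commutation rule for two algebra
homomorphisms whose convolution is multiplicative. No twisting properties of
the antipode are needed, and the whole braid system generated by the two
operators is treated at once.
\end{abstract}
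\maketitle

\section{Introduction}

The purpose of this note is to derive the braid equations for a braided
quantum group from one elementary cancellation argument.

The argument is already visible for ordinary groups. Suppose that $f$ and $g$
are group homomorphisms with the same source and target, and that their
pointwise product is a homomorphism too. Then
$$f(a)g(a)f(b)g(b)=f(a)f(b)g(a)g(b).$$
Cancelling the outer factors, we see that $g(a)$ commutes with $f(b)$.

In a braided quantum group $\A$, as defined by \DJ ur\dj evi\'c \cite{D},
the transposition of tensor factors is replaced by an operator $\sigma$ on
$\A\otimes\A$. The counit need not be multiplicative. Thus the theory
contains the braided Hopf algebras of Majid \cite{M}, and also Clifford and
Weyl algebras \cite{DC}. The structure maps determine a second operator
$\tau$. The main theorem of \cite{D} (Proposition~8 there) states that the
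axioms, which include no braid equation, force all eight equations
$$(\alpha\otimes\id)(\id\otimes\beta)(\gamma\otimes\id)
=(\id\otimes\gamma)(\beta\otimes\id)(\id\otimes\alpha),
\qquad\alpha,\beta,\gamma\in\{\sigma,\tau\}.$$

The observation about groups remains true in this setting, with convolution
in place of the pointwise product: the two homomorphisms then commute through
$\sigma$. We apply it to two representations of $\A$ in
$\A\otimes\A\otimes\A$, one twisted by $\alpha$ and the other by $\beta$.
Their commutation rule is precisely the above equation with $\gamma=\sigma$.
The passage to general $\gamma$ takes two lines.

The only earlier proof known to us is the original one. It expresses $\sigma$
through the product, the coproduct and the antipode (on this formula see also
\cite{S}), and determines how $\sigma$ and $\tau$ move past each of these
maps. Five equations are obtained by carrying a third tensor factor across
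that expression, and the other three are then deduced one after another. Here
the expression for $\sigma$, the twisting relations for the antipode and the
division into cases all disappear. We also do without the ``inverse'' form of
axiom \eqref{ax4} below, which is stated without proof in Section~2 of
\cite{D} and used there to invert $\tau$.

Several ingredients have known sources. For Hopf algebras in a braided
category, where the braiding is given in advance, the link between
convolution and commutation is discussed in \cite[Section~2]{KS}. Encoding a
twisting map by an algebra homomorphism is familiar from the theory of
twisted tensor products \cite{CSV,T}, and the braid equation is the condition
for iterating such products \cite{JLPV}. The identities collected in
Lemmas~\ref{bicom}--\ref{twist} occur in \cite{D}. From that paper we also
borrow the idea of contracting the axioms with the counit, and the concluding
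commutation step. Our contribution is the proof of Proposition~\ref{key},
together with direct arguments for the bijectivity of $\tau$ and for
\eqref{mult}. Everything used is proved below, starting from the axioms.

Section~2 recalls the axioms and fixes the notation. Section~3 contains the
proof, which ends with the theorem itself (Proposition~\ref{main}). In the
Appendix the twisting relations for the antipode are recovered as a
by-product.

\section{Axioms of Braided Quantum Groups}

Throughout, $\A$ is a complex associative algebra with product $m$ and unit
$1$, which is also a coassociative coalgebra with coproduct
$\phi(a)=a^{(1)}\otimes a^{(2)}$ and counit $\e$.

A subscript always denotes a position in a tensor product: $X_i$ is the map
$\id^{\otimes(i-1)}\otimes X\otimes\id\otimes\dots\otimes\id$. Maps acting on
disjoint sets of factors commute, up to the evident shift of subscripts. For
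example, $\phi_1m_2=m_3\phi_1$.

\begin{defn}[\cite{D}]
We call $\A$ a \emph{braided quantum group} if it is equipped with linear
bijections $\kappa$ of $\A$ and $\sigma$ of $\A\otimes\A$ such that
\begin{gather}
\sigma m_1=m_2\sigma_1\sigma_2,\label{ax1}\\
\sigma m_2=m_1\sigma_2\sigma_1,\label{ax2}\\
\phi m=(m\otimes m)\sigma_2(\phi\otimes\phi),\label{ax3}\\
\sigma_1\phi_2\sigma_1^{-1}\phi_2=\sigma_3\phi_2\sigma_2^{-1}\phi_1,
\label{ax4}\\
m\kappa_1\phi=m\kappa_2\phi=1\e.\label{ax5}
\end{gather}
\end{defn}

Reversing the order of all tensor factors exchanges \eqref{ax1} with
\eqref{ax2} and preserves the other axioms. Hence every consequence of the
axioms has a valid \emph{mirror image}.

For any linear bijection $\alpha$ of $\A\otimes\A$,
\begin{equation}\label{unit}
\alpha m_1=m_2\alpha_1\alpha_2\quad\text{implies}\quad
\alpha(1\otimes c)=c\otimes1\quad(c\in\A).
\end{equation}
Indeed, the operator $x\mapsto m_2\alpha_1(1\otimes x)$ on $\A\otimes\A$
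fixes every element of the image of $\alpha$, and in particular $c\otimes1$.

Let $\B$ be the space $\A\otimes\A$ with the product $(m\otimes m)\sigma_2$.
This product is associative, since by \eqref{ax1}--\eqref{ax2} both
bracketings of a triple product are given by
$(mm_1\otimes mm_1)\sigma_3\sigma_2\sigma_4$. By \eqref{unit} and its mirror
image, $1_\B=1\otimes1$ is the unit, and
$$\ell(a)=a\otimes1,\qquad r(a)=1\otimes a$$
define unital homomorphisms $\A\to\B$. Axiom \eqref{ax3} means that
$\phi\colon\A\to\B$ is multiplicative.

For linear maps $f,g$ from $\A$ into a unital associative algebra, put
$$(f\cdot g)(a\otimes b)=f(a)g(b),\qquad f*g=(f\cdot g)\phi.$$
The convolution $*$ is associative, with unit $1\e$. If $f$ is a unital
homomorphism, then $f\kappa$ is its convolution inverse by \eqref{ax5}. So
\emph{unital homomorphisms can be cancelled from convolutions}. This is the
only way in which the antipode enters the proof. Let us also record that
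\begin{equation}\label{lr}
\ell\cdot r=\id,\qquad r\cdot\ell=\sigma,\qquad\ell*r=\phi.
\end{equation}

\section{Derivation of Braid Equations}

We begin with the braided form of the observation about groups.

\begin{lem}\label{comm}
Let $f,g$ be unital homomorphisms from $\A$ into a unital associative
algebra. If $f*g$ is multiplicative, then $g\cdot f=(f\cdot g)\sigma$.
\end{lem}
\begin{proof}
Put $D=g\cdot f-(f\cdot g)\sigma$. By \eqref{ax3},
$$0=(f*g)(a)\,(f*g)(b)-(f*g)(ab)
=f(a^{(1)})\,D(a^{(2)}\otimes b^{(1)})\,g(b^{(2)}).$$
Cancel $f$ in the variable $a$, and then $g$ in the variable $b$.
\end{proof}

The next two lemmas construct the second flip-over operator. Let us say that
an operator $X$ on $\A\otimes\A$ is \emph{bicolinear} if
$X=F_1\phi_2=H_2\phi_1$ for some linear maps $F,H\colon\A\otimes\A\to\A$.

\begin{lem}\label{bicom}
Bicolinear operators $X,Y$ satisfy
\begin{equation}\label{col}
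\phi_2X=X_1\phi_2,\qquad\phi_1X=X_2\phi_1,\qquad X_1Y_2=Y_2X_1.
\end{equation}
\end{lem}
\begin{proof}
Coassociativity gives $\phi_2X=F_1\phi_3\phi_2=F_1\phi_2\phi_2=X_1\phi_2$.
The second identity is the mirror image of the first. If $Y=K_2\phi_1$, then
$X_1Y_2=K_3X_1\phi_2=K_3\phi_2X_1=Y_2X_1$.
\end{proof}

\begin{lem}\label{tau}
The formulas
$$U=\e_1\sigma_1^{-1}\phi_2=\e_3\sigma_2^{-1}\phi_1,\qquad
P=\e_1\sigma_1\phi_2=\e_3\sigma_2\phi_1$$
consistently define bicolinear bijections of $\A\otimes\A$. The operator
$\tau=U\sigma$ satisfies
\begin{equation}\label{pent}
\tau=\sigma P^{-1},\qquad\phi_2\sigma=\tau_1\sigma_2\phi_1.
\end{equation}
\end{lem}
\begin{proof}
Define $U$ and $P$ by the first expressions, and put $\mu=\e m$. Applying
$\e_2$ to \eqref{ax3} gives
$ab=a^{(1)}\,(\mu_2\sigma_1\phi_2)(a^{(2)}\otimes b)$. We cancel the
homomorphism $\id$ in the variable $a$, and obtain the first of the mirror
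identities
\begin{equation}\label{mu}
\mu_2\sigma_1\phi_2=\e_1,\qquad\mu_1\sigma_2\phi_1=\e_2.
\end{equation}
Now apply to \eqref{ax4}, in turn, the maps $\mu_2$, $\e_1$ and
$\e_4\sigma_1^{-1}\sigma_3^{-1}$. By \eqref{mu}, the first application shows
that the two expressions for $U$ agree. The other two give
\begin{align}
P_1\sigma_1^{-1}\phi_2&=\sigma_2\phi_1\sigma^{-1},\label{P}\\
U_2\sigma_1^{-1}\phi_2&=\sigma_1^{-1}\phi_2U.\label{U}
\end{align}
Applying $\e_3$ to \eqref{P} shows that the two expressions for $P$ agree.
Thus $U$ and $P$ are bicolinear.

Since $P_1$ commutes with $U_2$, equations \eqref{P}--\eqref{U} yield
$$\sigma_2\phi_1\sigma^{-1}U=P_1U_2\sigma_1^{-1}\phi_2
=U_2\sigma_2\phi_1\sigma^{-1}.$$
Apply $\e_3$. The first expression for $U$ gives $\e_2U\sigma=\e_1$, so the
result is $P\sigma^{-1}U=\sigma^{-1}$. In particular, $P$ is surjective. It
is also injective, because $\mu P=\e\otimes\e$ by \eqref{mu}, and hence
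$$\mu_2(\phi\otimes\phi)P=(\mu P)_2(\phi\otimes\phi)=\id$$
by \eqref{col}. Therefore $U=\sigma P^{-1}\sigma^{-1}$ is bijective and
$\tau=\sigma P^{-1}$. Now \eqref{P} reads
$\tau_1^{-1}\phi_2=\sigma_2\phi_1\sigma^{-1}$, which completes the proof of
\eqref{pent}.
\end{proof}

The formula $\tau=U\sigma$ is the definition of $\tau$ given in \cite{D}. Let
$\F$ be the family of bijections
$$\sigma^{[n]}=U^{-n}\tau=\sigma P^{n-1},\qquad n\in\mathbb{Z}.$$
It contains $\sigma^{[0]}=\tau$ and $\sigma^{[1]}=\sigma$. In Appendix~A of
\cite{D} these operators are denoted by $\sigma_n$.

\begin{lem}\label{twist}
For all $n,k\in\mathbb{Z}$ and $\alpha\in\F$,
\begin{gather}
\phi_2\sigma^{[n+k]}=\sigma^{[n]}_1\sigma^{[k]}_2\phi_1,\label{add}\\
\alpha m_1=m_2\alpha_1\alpha_2.\label{mult}
\end{gather}
\end{lem}
\begin{proof}
By \eqref{col} and \eqref{pent},
$$\phi_2\sigma^{[n+k]}=\phi_2U^{-n}\sigma P^{k-1}
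=U_1^{-n}\tau_1\sigma_2P_2^{k-1}\phi_1,$$
which is \eqref{add}. Next let $\alpha=\sigma^{[k]}$ and
$\gamma=\sigma^{[k+1]}$. The mirror image of \eqref{add} gives
$\phi_1\gamma=\sigma_2\alpha_1\phi_2$. Using this and \eqref{ax1} we find
\begin{align*}
\phi_1\,\gamma m_1&=\sigma_2\,(\alpha m_1\otimes\id)\,\phi_3,\\
\phi_1\,m_2\gamma_1\gamma_2&=m_3\sigma_2\alpha_1\sigma_3\alpha_2\phi_3
=\sigma_2\,(m_2\alpha_1\alpha_2\otimes\id)\,\phi_3.
\end{align*}
Here $\sigma_2$ is invertible, and either coproduct can be removed by
applying the counit. So \eqref{mult} holds for $\sigma^{[k+1]}$ if and only
if it holds for $\sigma^{[k]}$. For $\sigma^{[1]}$ it is axiom \eqref{ax1}.
\end{proof}

We come to the central step.

\begin{pro}\label{key}
For all $\alpha,\beta\in\F$,
\begin{equation}\label{ab}
\alpha_1\beta_2\sigma_1=\sigma_2\beta_1\alpha_2.
\end{equation}
\end{pro}
\begin{proof}
Let $\E$ be the endomorphism algebra of the free right $\B$-module
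$\A\otimes\B$. To a linear map $u\colon\A\to\B$ and an integer $n$ we
associate the linear map $u^{[n]}\colon\A\to\E$ determined by
$$u^{[n]}(a)(c\otimes1_\B)=(\id\otimes u)\sigma^{[n]}(a\otimes c).$$
Composing two such endomorphisms gives, for $x\in\A\otimes\A$,
\begin{equation}\label{prod}
\bigl(u^{[n]}\cdot v^{[k]}\bigr)(x)(c\otimes1_\B)
=\bigl(\id\otimes(u\cdot v)\bigr)\sigma^{[n]}_1\sigma^{[k]}_2(x\otimes c).
\end{equation}
By \eqref{prod} and \eqref{mult}, if $u$ is multiplicative then so is
$u^{[n]}$. By \eqref{unit}, if $u$ is unital then so is $u^{[n]}$. Taking
$x=\phi(a)$ in \eqref{prod} and using \eqref{add}, we get
\begin{equation}\label{conv}
u^{[n]}*v^{[k]}=(u*v)^{[n+k]}.
\end{equation}

Now let $\alpha=\sigma^{[n]}$ and $\beta=\sigma^{[k]}$. Then $f=\ell^{[n]}$
and $g=r^{[k]}$ are unital homomorphisms, and $f*g=\phi^{[n+k]}$ is
multiplicative. Lemma~\ref{comm} gives $(f\cdot g)\sigma=g\cdot f$. By
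\eqref{prod} and \eqref{lr}, this is \eqref{ab}.
\end{proof}

\begin{pro}\label{main}
In every braided quantum group,
$$(\alpha\otimes\id)(\id\otimes\beta)(\gamma\otimes\id)
=(\id\otimes\gamma)(\beta\otimes\id)(\id\otimes\alpha)$$
for all $\alpha,\beta,\gamma\in\F$, and in particular for all
$\alpha,\beta,\gamma\in\{\sigma,\tau\}$.
\end{pro}
\begin{proof}
Write $\alpha=X\sigma$ and $\gamma=Y\sigma$, where $X$ and $Y$ are powers of
$U$. The mirror image of \eqref{ab}, and \eqref{ab} itself, give respectively
\begin{align*}
\alpha_1\beta_2\gamma_1&=X_1\,\sigma_1\beta_2\gamma_1
=X_1Y_2\,\sigma_2\beta_1\sigma_2,\\
\gamma_2\beta_1\alpha_2&=Y_2\,\sigma_2\beta_1\alpha_2
=Y_2X_1\,\sigma_1\beta_2\sigma_1.
\end{align*}
The right-hand sides agree, because $U_1$ commutes with $U_2$ by \eqref{col},
and $\sigma_1\beta_2\sigma_1=\sigma_2\beta_1\sigma_2$ by \eqref{ab}.
\end{proof}

Together with \eqref{mult} and its mirror image, this also shows that $\F$ is
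a braid system in the sense of Appendix~A of \cite{D}.

\appendix
\section{Twisting of the Antipode}

The relations for the antipode on which the original proof rests can be read
off from \eqref{conv}. Since $\e_2\tau=\e_1$, the map $(1_\B\e)^{[0]}$ is the
unit for convolution of maps $\A\to\E$. By \eqref{conv}, it equals
$\ell^{[n]}*(\ell\kappa)^{[-n]}$. The convolution inverse of the unital
homomorphism $\ell^{[n]}$ is $\ell^{[n]}\kappa$, so
$\ell^{[n]}\kappa=(\ell\kappa)^{[-n]}$. As $\ell$ is injective, we obtain the
first of the mirror identities
$$\sigma^{[n]}(\kappa\otimes\id)=(\id\otimes\kappa)\sigma^{[-n]},\qquad
\sigma^{[n]}(\id\otimes\kappa)=(\kappa\otimes\id)\sigma^{[-n]}.$$
The cases $n=0$ and $n=1$ make up Proposition~7 of \cite{D}.

\begin{thebibliography}{JLPV}
\bibitem[CSV]{CSV} A. \v{C}ap, H. Schichl and J. Van\v{z}ura,
\emph{On twisted tensor products of algebras},
Comm. Algebra \textbf{23} (1995), 4701--4735.

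\bibitem[D]{D} M. \DJ ur\dj evi\'c,
\emph{On braided quantum groups}, arXiv:q-alg/9412003.

\bibitem[DC]{DC} M. \DJ ur\dj evi\'c,
\emph{Braided Clifford algebras as braided quantum groups},
arXiv:q-alg/9507016.

\bibitem[JLPV]{JLPV} P. Jara Mart\'{\i}nez, J. L\'opez Pe\~na, F. Panaite and
F. Van Oystaeyen, \emph{On iterated twisted tensor products of algebras},
arXiv:math/0511280.

\bibitem[KS]{KS} M. Keilberg and P. Schauenburg,
\emph{On tensor factorizations of Hopf algebras}, arXiv:1410.6290.

\bibitem[M]{M} S. Majid,
\emph{Algebras and Hopf algebras in braided categories},
arXiv:q-alg/9509023.

\bibitem[S]{S} P. Schauenburg,
\emph{On the braiding on a Hopf algebra in a braided category},
New York J. Math. \textbf{4} (1998), 259--263.

\bibitem[T]{T} D. Tambara,
\emph{The coendomorphism bialgebra of an algebra},
J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{37} (1990), 425--456.
\end{thebibliography}
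\end{document}
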